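\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bg}[1]{\medskip\noindent{\bf #1}}
\newcommand{\ed}{{\hfill\rule{2mm}{2mm}}\medskip}
\newenvironment{proof}{\bg{Proof. }}{\ed}
\newenvironment{proofof}[1]{\bg{Proof of #1: }}{\ed}

\begin{document}

\title{Coalitional Smoothness and Dynamics without Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bachrach, Syrgkanis, Tardos and Vojnovi\'c on the efficiency of coalitional best-response dynamics: in a $(\lambda,\mu)$-coalitionally smooth utility game with $n$ players, every coalitional sink equilibrium achieves at least a $\frac{1}{H_n}\frac{\lambda}{1+\mu}$ fraction of the optimal welfare. The original proof rests on a counting identity between a weighted sum over coalitions and a sum over permutations. We remove uniformly random players from the grand coalition, one at a time, and obtain the bound from a single chain of inequalities.

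We also improve the known finite-horizon guarantee by a factor of two, and show that the loss of $H_n$ cannot be avoided.
\end{abstract}

\section{Introduction}

We revisit the efficiency of cooperative play that never settles at an equilibrium. Strong Nash equilibria often fail to exist, so a bound on their welfare may say nothing about a given game. Bachrach, Syrgkanis, Tardos and Vojnovi\'c \cite{BSTV} addressed this through a condition they call $(\lambda,\mu)$-coalitional smoothness. The condition guarantees a $\frac{\lambda}{1+\mu}$ fraction of the optimal welfare at strong Nash equilibria. Their main theorem carries this guarantee over to the steady states of a dynamic in which random coalitions best respond, losing only the factor $H_n=1+\frac12+\dots+\frac1n$.

The two guarantees have rather different proofs in \cite{BSTV}. At equilibrium, one starts with the grand coalition and repeatedly removes a member who does not gain from deviating. For the dynamic, the expected welfare after one step is expanded over all coalitions with binomial weights. These are converted to factorials, and the resulting triple sum is reordered. A counting argument then identifies it with a sum over all $n!$ permutations.

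The point of this paper is that the short argument also handles the dynamic, if the member removed is a \emph{random} one. A random member of a group of $k$ players earns, in expectation, $1/k$ of the group's total utility. The dynamic selects groups of size $k$ with probability proportional to the same number $1/k$. Nothing else has to be computed.

\paragraph{Our Results.} Our main contribution is the first item below. Its proof uses only the definitions and is independent of the other items.

\begin{itemize}
\item We prove the welfare bound for coalitional sink equilibria \cite[Theorem 11]{BSTV}, under the same hypotheses, with no counting identity, no factorials or binomial coefficients, and no reordering of sums (Theorem \ref{thm:main}). We state it with the sharper constant $\frac{\lambda}{H_n+\mu}$, which is also implicit in the original proof.
\item We show that the average welfare over $T$ steps is at least a $\frac{T-1}{T}\frac{\lambda}{H_n+\mu}$ fraction of the optimum (Corollary \ref{cor:T}). This is twice the bound of \cite[Corollary 12]{BSTV}.
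\item We show that for $\mu=0$ the factor $H_n$ is best possible, for every $n$ (Theorem \ref{thm:tight}).
\item We derive the strong price of anarchy bounds of \cite{BSTV} for monotone utility games and for potential games from the choice of a single coalition (Theorem \ref{thm:extremal}).
\end{itemize}

\subsection*{Related Work}

Strong Nash equilibria are due to Aumann \cite{Aumann}, and the strong price of anarchy to Andelman et al.\ \cite{AFM}. Epstein et al.\ \cite{EFM} analyzed cost-sharing games by removing blocking players one at a time. Bachrach et al.\ \cite{BSTV} abstracted that argument into a coalitional counterpart of Roughgarden's smoothness \cite{Roughgarden}.

Sink equilibria were introduced by Goemans et al.\ \cite{GMV}. Konda et al.\ \cite{KCM} show that ordinary smoothness gives no welfare guarantee for them. Ferguson et al.\ \cite{FPPM} study group best responses in common interest games, under a smoothness condition in which the average over coalitions of each size is already part of the hypothesis. The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{BSTV}. We keep its outer steps, namely comparing a best response with the smoothness deviation and then invoking stationarity. What we replace is the computation between them, which makes up most of that proof.

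The device we use is classical. Conditioning on a random set of size $k$ and treating its last element as a uniform member is backwards analysis, surveyed by Seidel \cite{Seidel}. Random orders also underlie the Shapley value \cite{Shapley} and Lubell's proof of Sperner's theorem \cite{Lubell}, and the weights counted in \cite{BSTV} are, after normalization, Shapley's. The weighted sum of coalition values that appears in our proof is a Hart--Mas-Colell potential \cite{HM}; see Casajus et al.\ \cite{CFH} for its description through random partitions. We use no result from these papers.

\section{Coalitional Smoothness}\label{sec:smooth}

In this section we fix notation, state coalitional smoothness in terms of removing players, and recall the equilibrium argument on which our proof is modeled.

Each player $i\in[n]$ has a strategy space $S_i$ and a non-negative utility $u_i:S_1\times\dots\times S_n\to\R_+$. The social welfare is $SW(s)=\sum_i u_i(s)$, and $\opt$ is its maximum. A coalition is a non-empty set of players. Given a target profile $s^*$, a profile $s$ and a set $C\subseteq[n]$, we write
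\[
s[C]=(s^*_C,s_{-C})
\]
for the profile in which the members of $C$ switch to the target and everyone else stays at $s$.

A \emph{removal order} starts from $C_n=[n]$ and, for $k=n,\dots,1$, picks a player $i_k\in C_k$ and sets $C_{k-1}=C_k\setminus\{i_k\}$. Thus $|C_k|=k$, and each player is removed exactly once.

\begin{defn}[Coalitional Smoothness \cite{BSTV}]
Let $\lambda,\mu\geq0$. A game is $(\lambda,\mu)$-coalitionally smooth if there is a target profile $s^*$ such that every profile $s$ and every removal order satisfy\footnote{In \cite{BSTV} the condition is written for a permutation $\pi$ and the sets $N_{\pi(i)}=\{j:\pi(j)\geq\pi(i)\}$. Setting $\pi(i_k)=n+1-k$ gives $N_{\pi(i_k)}=C_k$, so the two conditions are identical.}
\begin{equation}\label{eq:smooth}
\sum_{k=1}^n u_{i_k}(s[C_k])\;\geq\;\lambda\cdot\opt-\mu\cdot SW(s).
\end{equation}
\end{defn}

\begin{defn}[Strong Nash Equilibrium \cite{Aumann}]
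A profile is a strong Nash equilibrium if no coalition has a joint deviation that strictly increases the utility of each of its members.
\end{defn}

The next theorem and its proof are those of \cite[Theorem 3]{BSTV}. We include them for comparison.

\begin{theorem}[Bachrach et al.\ \cite{BSTV}]\label{thm:strong}
In a $(\lambda,\mu)$-coalitionally smooth game, each strong Nash equilibrium $s$ satisfies $SW(s)\geq\frac{\lambda}{1+\mu}\opt$.
\end{theorem}
\begin{proof}
From each $C_k$ remove a member $i_k$ with $u_{i_k}(s[C_k])\leq u_{i_k}(s)$. One exists because $s$ is a strong Nash equilibrium. The left side of \eqref{eq:smooth} is then at most $SW(s)$.
\end{proof}

\subsection{Monotone Utility Games and Potential Games}

The two main classes of utility games in \cite{BSTV} both have a function $\Phi$ such that, for all $i$, $s$ and $s_i'$,
\begin{equation}\label{eq:phi}
u_i(s)\geq\Phi(s)-\Phi(s_i',s_{-i})
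\qquad\text{and}\qquad
\lambda\cdot SW(s)\leq\Phi(s)\leq\mu\cdot SW(s).
\end{equation}
In a potential game with non-negative utilities, the potential satisfies the first condition, and the second is the closeness assumption of \cite[Theorem 9]{BSTV}. In the monotone games of \cite[Theorem 7]{BSTV}, each player has a strategy $s_i^{out}$ that minimizes the welfare whatever the others do, and $u_i(s)\geq\gamma\,(SW(s)-SW(s_i^{out},s_{-i}))$. There \eqref{eq:phi} holds with $\Phi=\gamma\cdot SW$ and $\lambda=\mu=\gamma$.

As shown in \cite{BSTV}, these games are $(\lambda,\mu)$-coalitionally smooth: for an optimal $s^*$, the inequalities $u_{i_k}(s[C_k])\geq\Phi(s[C_k])-\Phi(s[C_{k-1}])$ add up to give \eqref{eq:smooth}. If only the strong price of anarchy is wanted, one can skip both this step and Theorem \ref{thm:strong}.

\begin{theorem}[Bachrach et al.\ \cite{BSTV}]\label{thm:extremal}
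If \eqref{eq:phi} holds, then each strong Nash equilibrium $s$ satisfies $SW(s)\geq\frac{\lambda}{1+\mu}\opt$.
\end{theorem}
\begin{proof}
Let $s^*$ be optimal, and let $C$ be a smallest set maximizing $g(C)=\Phi(s[C])-\sum_{i\in C}u_i(s)$. Every $i\in C$ has $g(C\setminus\{i\})<g(C)$, so
\[
u_i(s)<\Phi(s[C])-\Phi(s[C\setminus\{i\}])\leq u_i(s[C]).
\]
Since $s$ is a strong Nash equilibrium, $C$ is empty. Hence $\mu\cdot SW(s)\geq g(\emptyset)\geq g([n])\geq\lambda\cdot\opt-SW(s)$.
\end{proof}

\section{Coalitional Best-Response Dynamics}\label{sec:dynamics}

In this section we prove the main theorem. One step of the dynamic of \cite{BSTV} draws a size $k\in[n]$ with probability $\frac{1}{kH_n}$, and then a uniformly random coalition of that size. The coalition moves to a joint strategy that maximizes the sum of its members' utilities, while the other players stay put. Ties are broken by any fixed rule, possibly randomized. A \emph{coalitional sink equilibrium} is a stationary distribution of this Markov chain.\footnote{The strategy spaces need not be finite, as long as the chain is defined, that is, best responses exist and are chosen measurably. All expectations below are finite because $0\leq u_i\leq SW\leq\opt$.}

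\begin{theorem}[Bachrach et al.\ \cite{BSTV}]\label{thm:main}
In a $(\lambda,\mu)$-coalitionally smooth game with non-negative utilities, each coalitional sink equilibrium $D$ satisfies
\[
\E_{s\sim D}[SW(s)]\;\geq\;\frac{\lambda}{H_n+\mu}\,\opt\;\geq\;\frac{1}{H_n}\,\frac{\lambda}{1+\mu}\,\opt.
\]
\end{theorem}
\begin{proof}
Fix the current profile $s$ and let $s'$ be the next one. Let $b(C)$ be the expected welfare of $s'$ when coalition $C$ is drawn. The coalition could have played $s^*_C$, and the other players have non-negative utilities, so $b(C)\geq\sum_{i\in C}u_i(s[C])$.

Form a removal order by removing a uniformly random member $i_k$ from each $C_k$. This rule treats all players alike, so $C_k$ is a uniformly random coalition of size $k$. Therefore
\begin{align}
\lambda\cdot\opt-\mu\cdot SW(s)
&\leq\sum_{k=1}^n\E\big[u_{i_k}(s[C_k])\big]
&&\text{by \eqref{eq:smooth}}\notag\\
&\leq\sum_{k=1}^n\frac1k\,\E\big[b(C_k)\big]
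&&\text{as $i_k$ is uniform in $C_k$}\notag\\
&=H_n\cdot\E[SW(s')\mid s]
&&\text{by the definition of a step.}\label{eq:step}
\end{align}
If $s\sim D$ then $s'\sim D$, so averaging over $s$ gives $\lambda\cdot\opt\leq(H_n+\mu)\,\E_{s\sim D}[SW(s)]$. Finally, $H_n+\mu\leq H_n(1+\mu)$.
\end{proof}

The removal order is only a device of the analysis. It places coalitions of all $n$ sizes on one chain, to which smoothness applies. The counting identity of \cite{BSTV} is the same symmetry written out coalition by coalition, and the proof above never has to state or verify it.

Stationarity enters only at the end. Inequality \eqref{eq:step} holds at every profile, so it also controls the dynamic before it has converged.

\begin{corollary}\label{cor:T}
Under the hypotheses of Theorem \ref{thm:main}, let $s^1,\dots,s^T$ be consecutive profiles of the dynamic, from any starting point. Then
\[
\frac1T\sum_{t=1}^T\E[SW(s^t)]\;\geq\;\frac{T-1}{T}\,\frac{\lambda}{H_n+\mu}\,\opt.
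\]
\end{corollary}

The proof is in Appendix \ref{app:omitted}. Appendix \ref{app:tight} shows that no other analysis can improve the factor $H_n$ in Theorem \ref{thm:main}.

\appendix

\section{Games with a Harmonic Loss}\label{app:tight}

We describe games in which each coalition that moves destroys the utility of everyone else.

\begin{theorem}\label{thm:tight}
For every $n$ and $\epsilon>0$ there is a finite $n$-player game with non-negative utilities that is $(\lambda,0)$-coalitionally smooth for some $\lambda\geq\frac{1}{1+2\epsilon}$, and in which every coalitional sink equilibrium has expected welfare at most $(1+2\epsilon)\frac{\lambda}{H_n}\opt$. This holds for every tie-breaking rule.
\end{theorem}
\begin{proof}
Each player either plays \emph{safe} or names a subset of $[n]$. Let $W$ be the symmetric difference of the named sets. A safe player gets $1$. A player who names a set gets $1+\epsilon(1+1/|W|)$ if that player belongs to $W$, and $0$ otherwise.

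The total utility of a coalition $C$ is at most $|C|+\epsilon(|C|+1)$, with equality exactly when all its members name sets and $W=C$. The coalition can always achieve this, since any one member can give $W$ any desired value. In particular $\opt=n+\epsilon(n+1)$. With everyone safe in $s^*$, the left side of \eqref{eq:smooth} equals $n$. So the game is $(\lambda,0)$-coalitionally smooth with $\lambda=n/\opt\geq\frac{1}{1+2\epsilon}$.

No best response makes a player safe, and the grand coalition moves with positive probability. Hence nobody is safe in a stationary distribution. After $C$ moves we have $W=C$, so the welfare is $|C|+\epsilon(|C|+1)\leq(1+2\epsilon)|C|$. Finally, $\E|C|=n/H_n=\frac{\lambda}{H_n}\opt$.
\end{proof}

\section{Omitted Proofs}\label{app:omitted}

\begin{proofof}{Corollary \ref{cor:T}}
Let $w_t=\E[SW(s^t)]\geq0$. By \eqref{eq:step}, $H_nw_t+\mu w_{t-1}\geq\lambda\cdot\opt$ for $t=2,\dots,T$. Adding these inequalities gives $(H_n+\mu)\sum_{t=1}^Tw_t\geq(T-1)\,\lambda\cdot\opt$.
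\end{proofof}

\end{document}
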